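\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{C}}

\title[Wedges and dimer algebras]{Wedges and dimer algebras: a short proof of the Baur--King--Marsh theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baur, King and Marsh proved that the dimer algebra of a $(k,n)$-Postnikov diagram is the endomorphism algebra of a sum of rank one modules over the Jensen--King--Su algebra. We give a short proof directly from the axioms of a Postnikov diagram. It rests on one counting identity for the wedges of Muller--Speyer. This identity shows that minimal paths are unique and, after the strands are reversed, that they extend to the boundary. The proof applies to every connected Postnikov diagram.
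\end{abstract}

\maketitle

\section*{Introduction}

A $(k,n)$-Postnikov diagram $D$ is a system of $n$ strands in a disk, whose alternating regions are labelled by $k$-subsets of $\{1,\ldots,n\}$ \cite{Pos}. Scott \cite{Sco} showed that the corresponding minors form a cluster in the homogeneous coordinate ring of the Grassmannian $Gr(k,n)$. Jensen--King--Su \cite{JKS} categorified this cluster algebra using an algebra $B$, which has a rank one module $\M_I$ for each $k$-subset $I$. Thus $D$ determines a $B$-module
\[
 T_D=\bigoplus \M_I ,
\]
with one summand for each alternating region. It also determines a quiver with relations, whose algebra is the dimer algebra $A_D$. The main theorem of Baur--King--Marsh \cite[Thm.~10.3]{BKM} says that a natural map
\[
 g\colon A_D\to \End_B(T_D)
\]
is an isomorphism of graded algebras.

The proof in \cite{BKM} has two independent halves. Surjectivity requires a path between any two vertices whose weight has a zero entry. This path is built in \cite[\S\S4, 6, 8]{BKM}, using the cyclic order of the strands at faces and vertices, a covering argument, and Scott's theorem that the labels are weakly separated. Injectivity requires that $A_D$ be \emph{thin}: all paths with given ends are multiples of one path by powers of a central element $u$. This is proved in \cite[\S9]{BKM}, following Bocklandt \cite{Boc}, by chasing strands through the region between two paths and then inducting on its area.

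Pressland \cite[Prop.~2.11]{Pre} observed that the same proof of thinness applies to all connected diagrams, and Berggren--Serhiyenko \cite{BS} treated other surfaces. \c{C}anak\c{c}\i--King--Pressland \cite{CKP} gave a second proof of the theorem, valid for all connected diagrams. They start from thinness and construct projective resolutions of the modules attached to perfect matchings. From these they deduce that the indecomposable projectives correspond to the wedge matchings of Muller--Speyer \cite{MS}.

Our proof is closest to that of \cite{CKP}, but it runs in the opposite direction: we start from the wedges and deduce thinness. The wedge of an arrow is the part of the disk cut off by following its two strands backwards. Fix a vertex $J$ and discard the arrows whose wedge contains $J$. What remains has no oriented cycles. A count shows that, at any vertex other than $J$, some outgoing arrows remain and they are all linked by relations of $A_D$. Hence all remaining paths from a given vertex to $J$ are equal in $A_D$, and thinness follows. The same count for the reversed diagram shows that such a path can be prolonged to the boundary. The place where it arrives gives the required zero entry in its weight.

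We use no weak separation, no analysis of the region between two paths, no projective resolutions and no moves on diagrams. The only outside input is elementary topology of the disk.

The map $g$ and the reduction of the theorem to two statements about paths are taken from \cite{BKM}. The wedges and the count (Lemma~\ref{l:count}) are due to Muller--Speyer \cite[\S5]{MS}; we include a direct proof by telescoping. The induction in Proposition~\ref{p:unique} is that of Newman's diamond lemma \cite{New}. Prolonging shortest paths is a familiar device for dimer models on a torus, where it is the second consistency condition of Mozgovoy--Reineke \cite{MR}; see also \cite{Bro,Pre}. What we add is the observation that the count alone yields both halves of the theorem.

Sections~\ref{s:setup} and~\ref{s:diagrams} contain the definitions. We prove the count in Section~\ref{s:wedges}, describe the paths in $A_D$ in Section~\ref{s:paths}, and extend paths to the boundary in Section~\ref{s:extension}. The theorem and its consequence for the boundary algebra are in Section~\ref{s:isomorphism}, and the completed versions are in Section~\ref{s:completion}.

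\section{Set-up and notation}
\label{s:setup}

Fix $n\geq 2$. Let $C$ be the circular graph whose vertex set $C_0$ and edge set $C_1$ are both labelled clockwise by $\mathbb{Z}_n$, so that edge $i$ joins $i-1$ to $i$. For distinct $c,d\in C_1$, put $(c,d)_0=\{c,c+1,\ldots,d-1\}$, a nonempty proper subset of $C_0$. Paths are composed from right to left. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

Let $1\leq k\leq n-1$. The algebra $B$ of \cite{JKS} is given by the quiver with vertices $C_0$ and arrows $x_i\colon i-1\to i$ and $y_i\colon i\to i-1$, with the relations $xy=yx$ and $x^k=y^{n-k}$ at every vertex. The element $t=\sum_i x_iy_i$ is central.

\begin{definition}
For a $k$-subset $I$ of $C_1$, the $B$-module $\M_I$ has a copy of $\F[t]$ at each vertex. The arrow $x_i$ acts as $t^{[i\notin I]}$ and the arrow $y_i$ acts as $t^{[i\in I]}$.
\end{definition}

A homomorphism $\M_I\to\M_J$ commutes with $t$, so it is given by a polynomial $f_i\in\F[t]$ at each vertex $i$. Commuting with $x_i$ and commuting with $y_i$ both amount to the condition
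\begin{equation}\label{e:hom}
 f_i=t^{[i\in I]-[i\in J]}f_{i-1}.
\end{equation}
The homomorphism is \emph{monomial}, of \emph{degree} $(m_i)\in\mathbb{N}C_0$, if $f_i=t^{m_i}$ for all $i$.

\begin{lemma}\label{l:hom}
There is a unique monomial homomorphism $g_{JI}\colon\M_I\to\M_J$ with some component equal to $1$. It freely generates $\Hom_B(\M_I,\M_J)$ over $\F[t]$. If $I-J=\{c\}$ and $J-I=\{d\}$, then its $i$th component is $t^{[i\in(c,d)_0]}$.
\end{lemma}

\begin{proof}
Since $|I|=|J|$, the system \eqref{e:hom} has a solution in integer powers of $t$, unique up to a common power of $t$. Let $g_{JI}$ be the one whose least exponent is $0$, attained at $i$, say. A solution $f$ is determined by any one of its components, so $f=f_i\,g_{JI}$. In the last case, the exponent rises by one from $c-1$ to $c$, falls by one from $d-1$ to $d$, and is otherwise constant.
\end{proof}

Thus the monomial homomorphisms form a basis. Degrees add under composition, so the endomorphism algebra of a finite direct sum of modules $\M_I$ is $\mathbb{N}C_0$-graded.

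\section{Postnikov diagrams and dimer algebras}
\label{s:diagrams}

In this section we recall the constructions of \cite[\S14]{Pos} and \cite[\S\S2--3]{BKM}.

\begin{definition}
Take a disk with $n$ marked points on its boundary, labelled clockwise by $C_1$. A \emph{Postnikov diagram} $D$ consists of $n$ directed curves in the disk, called \emph{strands}. The marked point $i$ is the start of strand $i$ and the end of one other strand, and it counts as a crossing of these two. We require the following.
\begin{itemize}
\item[(a)] There are finitely many crossings, each transverse and involving two strands. Along any strand, the crossings are alternately from the left and from the right.
\item[(b1)] No strand meets itself.
\item[(b2)] Two strands which meet at distinct interior points $U$ and $V$ do not both run from $U$ to $V$.
\end{itemize}
The diagram is \emph{connected} if the union of its strands is connected. It is a \emph{$(k,n)$-Postnikov diagram} if strand $i$ ends at $i+k$ for all $i$.
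\end{definition}

A $(k,n)$-Postnikov diagram is connected, because strands $i$ and $i+1$ either share an end point or have interlaced end points. From now on, $D$ is any connected Postnikov diagram.

A \emph{segment} is the part of a strand between two consecutive crossings. Since $D$ is connected, the strands divide the disk into polygonal \emph{regions}, and the $n$ boundary arcs belong to $n$ different regions. We write $E_i$ for the \emph{boundary region} containing the arc from $i$ to $i+1$. Each strand cuts the disk in two, so the corners at a crossing belong to different regions.

By (a), every segment separates an oriented region from an alternating one. The sides of an \emph{oriented} region form a directed cycle. At the successive corners of an \emph{alternating} region, the bounding segments alternately arrive and leave. The boundary regions are alternating.

\begin{definition}
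The vertices of the quiver $Q=Q(D)$ are the alternating regions. Each crossing is a corner of two of them: a region $I$ whose bounding segments arrive there, and a region $J$ whose bounding segments leave. The crossing gives an arrow $\alpha\colon I\to J$, and we denote it by $\alpha$ too. The vertices $E_i$ and the arrows at marked points are called \emph{boundary} vertices and arrows. All others are \emph{internal}.
\end{definition}

Choose a point in each alternating region, on the boundary arc if there is one, and join it to the corners of the region. This draws $Q$ in the disk and cuts the alternating regions into triangles, one on each segment. An oriented region, together with the triangles on its sides, is a \emph{face} $F$. It is bounded by the oriented cycle $\partial F$ of the arrows at its corners. The vertices, arrows and faces form a cell decomposition of the disk.

For an arrow $\alpha\colon I\to J$, let $c(\alpha)$ be the strand through $\alpha$ which has $I$ on its left and $J$ on its right. The other strand $d(\alpha)$ has $J$ on its left and $I$ on its right. The \emph{label} of a vertex is the set of strands having it on their left. Along $\alpha$ the label loses $c(\alpha)$ and gains $d(\alpha)$, so all labels have the same size $k$, with $1\leq k\leq n-1$. In a $(k,n)$-Postnikov diagram the label of $E_i$ is $\{i-k+1,\ldots,i\}$, so the two uses of $k$ agree. We write $\M_I$ for the module given by the label of the vertex $I$, and set $T_D=\bigoplus_{I}\M_I$.

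\begin{definition}
An internal arrow $\alpha$ lies in two faces, with boundaries $p_\alpha^+\alpha$ and $p_\alpha^-\alpha$. The \emph{dimer algebra} $A_D$ is the quotient of $\F Q$ by the relations $p_\alpha^+=p_\alpha^-$, one for each internal arrow $\alpha$.
\end{definition}

Two consecutive faces around a vertex $I$ share an internal arrow $\alpha$. Their boundary cycles based at $I$ are either $p^\pm_\alpha\alpha$ or $\alpha p_\alpha^\pm$, so they agree in $A_D$. Hence all face boundaries based at $I$ give the same element $u_I$. If $\alpha\colon I\to J$ lies in a face boundary $q\alpha$, then $u_J\alpha=\alpha q\alpha=\alpha u_I$. Thus $u=\sum_I u_I$ is central.

\section{Wedges}
\label{s:wedges}

In this section we attach a part of the disk to each arrow, and count how often these parts cover a given vertex.

Let $\alpha$ be an arrow, with $c=c(\alpha)$ and $d=d(\alpha)$. Follow strand $c$ from its start to $\alpha$, and then follow strand $d$ backwards to its start. (If $\alpha$ is a boundary arrow, one of these two pieces is a single point.) By (b1) and (b2), the result is a simple arc from the marked point $c$ to the marked point $d$. It therefore cuts the disk in two.

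\begin{definition}[{cf.\ the upstream wedges of \cite{MS}}]
The \emph{wedge} of $\alpha$ is the part of the disk on the left of this arc; see Figure~\ref{f:wedge}. For any region $X$, oriented or alternating, put $w_\alpha(X)=1$ if $X$ lies in the wedge and $w_\alpha(X)=0$ otherwise. For a path $p$, let $w_p$ be the sum of the functions $w_\alpha$ over the arrows of $p$, with multiplicity.
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1]
\fill[gray!25] (0,0)--(40:2) arc (40:-40:2)--cycle;
\draw[dotted,thick] (0,0) circle (2);
\draw[thick] (40:2)--(0,0)--(-40:2);
\draw[thick,->] (40:2)--(40:1.1);
\draw[thick,->] (-40:2)--(-40:1.1);
\draw[dashed,->] (0,0)--(220:2);
\draw[dashed,->] (0,0)--(140:2);
\draw[very thick,-latex] (0.9,0)--(-0.9,0);
\node at (-1.15,0) {$\alpha$};
\node at (40:2.25) {$c$};
\node at (-40:2.25) {$d$};
\node at (2.7,0) {$(c,d)_0$};
\end{tikzpicture}
\caption{The wedge of an internal arrow}
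\label{f:wedge}
\end{figure}

Near the crossing, the arc cuts off just the corner belonging to the tail of $\alpha$. Hence
\begin{equation}\label{e:local}
 w_\alpha(X)=[X\text{ is the tail of }\alpha]
 \qquad\text{if $X$ has a corner at $\alpha$.}
\end{equation}
The wedge meets the boundary of the disk in the clockwise arc from $c$ to $d$, so
\begin{equation}\label{e:boundary}
 w_\alpha(E_i)=[i\in(c,d)_0].
\end{equation}
Thus $(w_p(E_i))_{i}\in\mathbb{N}C_0$ is the \emph{weight} of the path $p$ in the sense of \cite[\S4]{BKM}.

\begin{lemma}[{cf.\ \cite[\S5]{MS}}]\label{l:count}
Let $J$ be a vertex of $Q$.
\begin{itemize}
\item[(a)] For every face $F$, we have $\sum_{\alpha\in\partial F}w_\alpha(J)=1$.
\item[(b)] Let $I$ be a vertex with $r$ outgoing arrows. Let $S(I)$ consist of these arrows and the internal arrows ending at $I$. Then
\[
 \sum_{\alpha\in S(I)}w_\alpha(J)=r-1+[I=J].
\]
\end{itemize}
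\end{lemma}

\begin{proof}
For an integer-valued function $f$ on the regions, record its jumps in the formal sum of segments
\[
 \delta f=\sum_s\bigl(f(\text{region left of }s)-f(\text{region right of }s)\bigr)\,s.
\]
Then $\delta f=0$ only if $f$ is constant. If $R_i(\alpha)$ denotes the sum of the segments of strand $i$ before the crossing $\alpha$, then
\begin{equation}\label{e:jump}
 \delta w_\alpha=R_{c(\alpha)}(\alpha)-R_{d(\alpha)}(\alpha).
\end{equation}

Let $s$ be a segment of strand $i$, running from $\beta$ to $\alpha$. The alternating region beside $s$ is the head of $\beta$ and the tail of $\alpha$. If it is on the left of $s$, then $i=c(\alpha)=d(\beta)$, and we put $\varepsilon_s=1$. If it is on the right, then $i=d(\alpha)=c(\beta)$, and we put $\varepsilon_s=-1$. In both cases, the terms of $\delta w_\alpha$ and $\delta w_\beta$ belonging to strand $i$ add up to
\begin{equation}\label{e:telescope}
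 \varepsilon_s\bigl(R_i(\alpha)-R_i(\beta)\bigr)=\varepsilon_s s.
\end{equation}

Now let $X$ be any region. If $X$ is oriented, let $S(X)$ be the set of arrows at its corners. We claim that
\begin{equation}\label{e:region}
 \sum_{\alpha\in S(X)}\delta w_\alpha=\sum_{s}\varepsilon_s s,
\end{equation}
where $s$ runs over the segments bounding $X$. To see this, sum \eqref{e:telescope} over these segments. At a corner $\alpha$ where two of them meet, we collect both terms of \eqref{e:jump}. The only other corners are those of a boundary region at a marked point $\alpha$, where the term of the strand starting at $\alpha$ is zero. If $X$ is the tail of $\alpha$, its segment arrives at $\alpha$ and we collect all of $\delta w_\alpha$. If $X$ is the head, its segment leaves $\alpha$ and we collect nothing. This proves the claim.

Let $1_X$ be the indicator function of $X$. If $X$ is oriented, the right hand side of \eqref{e:region} is $-\delta 1_X$. So $\sum_{\alpha\in S(X)}w_\alpha+1_X$ is constant, and its value at $X$ is $1$ by \eqref{e:local}. This gives (a). If $X=I$ is alternating, the right hand side is $\delta 1_I$. So $\sum_{\alpha\in S(I)}w_\alpha-1_I$ is constant, and its value at $I$ is $r-1$ by \eqref{e:local}. This gives (b).
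\end{proof}

Reversing all the strands of $D$ gives a connected Postnikov diagram $D^*$, with the same regions and faces and with the opposite quiver. Write $w^*_\alpha$ for the wedge function of the crossing $\alpha$ in $D^*$, and define $w_p^*$ by summing as before.

\begin{corollary}\label{c:compare}
Let $p$ and $q$ be paths with the same start and the same end. Then there is an integer $N$ such that
\[
 w_p(K)-w_q(K)=N=w^*_p(K)-w^*_q(K)
\]
for all vertices $K$. If $p$ is a nontrivial cycle, then $w_p(K)>0$ for all vertices $K$.
\end{corollary}

\begin{proof}
The disk has trivial first homology, so $p-q=\sum_F n_F\,\partial F$ as cellular chains, for some integers $n_F$. By Lemma~\ref{l:count}(a) for $D$ and $D^*$, we may take $N=\sum_F n_F$. If $p$ is a nontrivial cycle at $I$, take $q$ to be the trivial path. Then $N=w_p(I)>0$, by \eqref{e:local} for the first arrow of $p$.
\end{proof}

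\section{Description of paths}
\label{s:paths}

In this section we fix a vertex $J$ and describe the paths ending there. Call an arrow or path $p$ \emph{$J$-free} if $w_p(J)=0$. By Lemma~\ref{l:count}(a), every face has exactly one arrow which is not $J$-free. In particular, if an internal arrow $\beta$ is not $J$-free, then both $p_\beta^+$ and $p_\beta^-$ are $J$-free. This allows the following definition.

\begin{definition}
For a vertex $I$, let $\Lambda_I$ be the graph whose nodes are the $J$-free arrows starting at $I$. It has one edge for each internal arrow $\beta$ which ends at $I$ and is not $J$-free. This edge joins the first arrows of $p_\beta^+$ and $p_\beta^-$.
\end{definition}

\begin{lemma}\label{l:link}
If $I\neq J$, then $\Lambda_I$ is nonempty and connected.
\end{lemma}

\begin{proof}
Incoming and outgoing arrows alternate around $I$, and the two neighbours of an internal incoming arrow $\beta$ are the first arrows of $p^\pm_\beta$. So if we take all $r$ outgoing arrows as nodes and all internal incoming arrows as edges, we obtain a circle (if $I$ is internal) or a line (if $I$ is a boundary vertex). By Lemma~\ref{l:count}(b), its subgraph $\Lambda_I$ satisfies
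\[
 \#\text{nodes}-\#\text{edges}=r-\sum_{\alpha\in S(I)}w_\alpha(J)=1 .
\]
Hence $\Lambda_I$ is not a whole circle. It is therefore a forest, and the same equation says that it has exactly one component.
\end{proof}

\begin{proposition}\label{p:unique}
For every vertex $I$ there is a $J$-free path from $I$ to $J$, and all such paths give the same element $p_{JI}$ of $A_D$.
\end{proposition}

\begin{proof}
By Corollary~\ref{c:compare}, the $J$-free arrows form a finite quiver without oriented cycles. This settles the case $I=J$, with $p_{JJ}=e_J$. It also lets us assume, by induction, that the statement holds for every vertex reached from $I$ by a nontrivial $J$-free path.

Let $I\neq J$. For each node $\alpha\colon I\to I'$ of $\Lambda_I$, there are then $J$-free paths to $J$ beginning with $\alpha$, and they all give the element $p_{JI'}\alpha$. Suppose that two nodes are joined by the edge given by $\beta\colon L\to I$. The paths $p_\beta^\pm$ from $I$ to $L$ are nontrivial and $J$-free, so $p_{JL}$ is defined. The elements attached to the two nodes are $p_{JL}\,p_\beta^+$ and $p_{JL}\,p_\beta^-$, which are equal in $A_D$. The result now follows from Lemma~\ref{l:link}.
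\end{proof}

\begin{corollary}\label{c:thin}
Every path $p$ from $I$ to $J$ is equal to $u^{w_p(J)}p_{JI}$ in $A_D$.
\end{corollary}

\begin{proof}
By induction on the length of $p$, it is enough to show that $p_{JI'}\alpha=u^{w_\alpha(J)}p_{JI}$ for each arrow $\alpha\colon I\to I'$. If $\alpha$ is $J$-free, this is Proposition~\ref{p:unique}. Otherwise, choose a face with boundary $q\alpha$. Then $q$ is $J$-free, so $p_{JI'}=p_{JI}\,q$ and $p_{JI'}\alpha=p_{JI}\,q\alpha=u\,p_{JI}$.
\end{proof}

\section{Extension to the boundary}
\label{s:extension}

We now use the reversed diagram to find paths whose weight has a zero entry. These are the \emph{insincere} paths of \cite{BKM}.

\begin{proposition}\label{p:insincere}
For any vertices $I$ and $J$, there is a path $p$ from $I$ to $J$ such that $w_p(E_i)=0$ for some $i\in C_0$.
\end{proposition}

\begin{proof}
Proposition~\ref{p:unique} for $D^*$, with target $I$, gives a path $p$ from $I$ to $J$ in $Q$ with $w_p^*(I)=0$. Extend $p$ at its end to a longest path $p'$ with $w^*_{p'}(I)=0$. This is possible because such paths contain no cycles, by Corollary~\ref{c:compare} for $D^*$. Let $K$ be the end of $p'$.

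Suppose that $K$ is internal. Then it has $r\geq1$ outgoing arrows and $r$ incoming arrows, all internal. If $K\neq I$, only $r-1$ of these $2r$ arrows have $w^*_\alpha(I)=1$, by Lemma~\ref{l:count}(b) for $D^*$. If $K=I$, no arrow of $Q$ starting at $K$ has $w^*_\alpha(I)=1$, by \eqref{e:local} for $D^*$. In either case $p'$ can be extended further, a contradiction. So $K=E_i$ for some $i$.

By Proposition~\ref{p:unique}, there is a path $q$ from $I$ to $E_i$ with $w_q(E_i)=0$. Corollary~\ref{c:compare} now gives
\[
 0\leq w_p(E_i)\leq w_{p'}(E_i)-w_q(E_i)=w^*_{p'}(I)-w^*_q(I)\leq 0. \qedhere
\]
\end{proof}

\section{Isomorphism of algebras}
\label{s:isomorphism}

By Lemma~\ref{l:count}(a), the paths $p_\alpha^+$ and $p^-_\alpha$ have the same weight, so the weights define an $\mathbb{N}C_0$-grading on $A_D$. We can now prove \cite[Thm.~10.3]{BKM}, in the generality of \cite[\S1.1]{CKP}.

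\begin{theorem}\label{t:main}
Let $D$ be a $(k,n)$-Postnikov diagram or, more generally, a connected Postnikov diagram whose labels have size $k$. There is an isomorphism of $\mathbb{N}C_0$-graded algebras
\[
 g\colon A_D\to\End_B(T_D)
\]
which takes each idempotent $e_I$ to $\mathrm{id}_{\M_I}$ and each arrow $I\to J$ to $g_{JI}$. It satisfies $g(u)=t$ and $g(p_{JI})=g_{JI}$.
\end{theorem}

\begin{proof}
Define $g$ on $\F Q$ as stated. By Lemma~\ref{l:hom} and \eqref{e:boundary}, it takes a path $p$ to the monomial homomorphism with components $t^{w_p(E_i)}$. Hence $g$ descends to a graded homomorphism on $A_D$, and $g(u)=t$ by Lemma~\ref{l:count}(a).

Fix $I$ and $J$. By Corollary~\ref{c:thin}, the elements $u^Np_{JI}$ with $N\geq0$ span $e_JA_De_I$. The path $p$ of Proposition~\ref{p:insincere} is one of them, so $g(p)=t^Ng(p_{JI})$ for some $N$. As $g(p)$ has a component equal to $1$, we get $N=0$ and $g(p_{JI})=g_{JI}$. Thus $g$ takes the spanning family $(u^Np_{JI})_{N\geq 0}$ to the family $(t^Ng_{JI})_{N\geq0}$, which is a basis of $\Hom_B(\M_I,\M_J)$ by Lemma~\ref{l:hom}. So $g$ is bijective.
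\end{proof}

Let $e\in A_D$ be the sum of the idempotents at the boundary vertices. We recover \cite[Cor.~10.4]{BKM} in the same way as in that paper.

\begin{corollary}\label{c:boundary}
If $D$ is a $(k,n)$-Postnikov diagram, then $eA_De\cong B^{\opp}$.
\end{corollary}

\begin{proof}
Consider the $n$ paths $x^a$, for $0\leq a\leq k$, and $y^b$, for $0<b<n-k$, starting at the vertex $j-k$. By the relations of $B$, their $\F[t]$-span is closed under left multiplication by $x$ and $y$, so it is all of $Be_{j-k}$. The homomorphism $Be_{j-k}\to\M_{E_j}$ sending $e_{j-k}$ to the element $1$ at the vertex $j-k$ takes these paths to the elements $1$ at the $n$ vertices. It is therefore an isomorphism. Hence $\bigoplus_j\M_{E_j}\cong B$, and Theorem~\ref{t:main} gives $eA_De\cong\End_B(B)\cong B^{\opp}$.
\end{proof}

\begin{remark}
In \cite{BKM} the vertices of $Q$ are identified with their labels. We have not assumed that different vertices have different labels, and this now follows. If $I$ and $J$ have the same label, then $g_{JI}$ has degree zero, so $p_{JI}$ has weight zero. Every arrow has nonzero weight by \eqref{e:boundary}, so $I=J$.
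\end{remark}

\section{Completion}
\label{s:completion}

Finally, we deduce \cite[Thm.~11.2]{BKM}. Let $\widehat{A}_D$ be the $u$-adic completion of $A_D$, and let $\widehat{B}$ and $\widehat{T}_D$ be the $t$-adic completions of $B$ and $T_D$.

For the two algebras, these are also the completions at the arrow ideals. Indeed, $u$ and $t$ lie in the arrow ideals. Conversely, a sufficiently long path in $Q$ contains a cycle, so it is divisible by $u$, by Corollaries~\ref{c:compare} and~\ref{c:thin}. A path of length at least $n$ in the quiver of $B$ contains $xy$, $yx$, $x^{k+1}$ or $y^{n-k+1}$, so it is divisible by $t$.

\begin{corollary}
The map $g$ induces an isomorphism $\widehat{A}_D\cong\End_{\widehat{B}}(\widehat{T}_D)$. If $D$ is a $(k,n)$-Postnikov diagram, then $e\widehat{A}_De\cong\widehat{B}^{\opp}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, $e_J\widehat{A}_De_I$ is freely generated by $p_{JI}$ over $\F[[u]]$. The proof of Lemma~\ref{l:hom} applies to power series, so $\Hom_{\widehat{B}}(\widehat{\M}_I,\widehat{\M}_J)$ is freely generated by $g_{JI}$ over $\F[[t]]$. This gives the first claim. The second follows by completing the isomorphism $\bigoplus_j\M_{E_j}\cong B$ from the proof of Corollary~\ref{c:boundary}.
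\end{proof}

\end{document}
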